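\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=1.9cm,right=1.9cm,top=2.7cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dP}{\mathbf P}
\newcommand{\dQ}{\mathbf Q}
\newcommand{\dR}{\mathbf R}
\newcommand{\dV}{\mathbf V}
\newcommand{\EEE}{\mathcal E}
\newcommand{\LLL}{\mathcal L}
\newcommand{\PPP}{\mathcal P}
\newcommand{\W}{\mathcal W_s}
\newcommand{\Sg}{\mathrm S}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\K}{\mathsf K}
\newcommand{\C}{\mathsf C}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ind}{\mathbf 1}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
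\theoremstyle{remark}
\newtheorem{bem}[satz]{Remark}
\newtheorem{bsp}[satz]{Example}

\begin{document}
\title{The Optimal Curvature Constant for Repulsive Papangelou Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar, Huesmann, and Stange proved that the birth-and-death dynamics of a repulsive Papangelou point process with Dobrushin constant $\eps<1$ is an EVI$(\frac{1-\eps}2)$-gradient flow of the specific relative entropy. We determine the optimal constant for two classes of pair potentials $\phi\ge0$. For hard spheres, and for every radially non-increasing $\phi$ in every dimension, it equals the Poisson value $\frac12$ if and only if $\eps\le1$. If $1-e^{-\phi}$ is positive definite, it is an explicit function of $\eps$ for $\eps\le4$, and it is positive if and only if $\eps<\eps_*=3.888\ldots$. The same function is an upper bound for all repulsive pair potentials, and for $\eps\le4$ it is the high-dimensional limit of the optimal constant for hard spheres. Neither finite range nor continuity of the interaction is assumed.
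\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Lower bounds on the entropic Ricci curvature of interacting particle systems are usually obtained by perturbing a product measure, and they deteriorate as soon as the interaction is switched on. For stationary point processes, Erbar, Huesmann, and Stange \cite{EHS} proved such a bound in the form of an evolution variational inequality (EVI) with constant $\frac12(1-\eps)$, where $\eps<1$ is the Dobrushin constant. We ask for the best constant. We introduce an explicit function $\K(\eps)$, which equals $\frac12$ on $[0,1]$ and vanishes at $\eps_*=3.888\ldots$, and show
\begin{itemize}
\item that hard spheres satisfy the EVI with constant $\frac12$ in the whole range $\eps\le1$;
\item that positive definite interactions satisfy it with constant $\K(\eps)$ for $\eps\le4$; and
\item that no repulsive pair potential satisfies it with a constant larger than $\K(\eps)$.
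\end{itemize}

\subsection{Main Results}
\subsubsection{Setting}
For $\Lambda\subset\R^d$, let $\Gamma_\Lambda$ be the set of locally finite counting measures on $\Lambda$, and let $\Gamma=\Gamma_{\R^d}$ and $\Lambda_n=[-n/2,n/2)^d$. We write $|\Lambda|$ for the volume, $|\xi|$ for the number of points, and $D_xF(\xi)=F(\xi+\delta_x)-F(\xi)$. The set of stationary simple laws on $\Gamma$ with finite intensity is $\PPP_s$.

Throughout, the Papangelou intensity $\kappa:\Gamma\times\R^d\to[0,\infty)$ is measurable and shift-invariant, $z:=\kappa(0,0)>0$, and
\begin{itemize}
\item[$(\mathbf{CC})$] $\kappa(\xi,x)\kappa(\xi+\delta_x,y)=\kappa(\xi,y)\kappa(\xi+\delta_y,x)$;
\item[$(\mathbf{RP})$] $\kappa(\xi+\eta,x)\le\kappa(\xi,x)$;
\item[$(\mathbf{QL})$] $\kappa(\xi,x)=\lim_{n\to\infty}\kappa(\xi_{|\Lambda_n},x)$.
\end{itemize}
We also assume that the \emph{Dobrushin constant}
\[
\eps:=\sup_{\xi,x}\int\big(\kappa(\xi,y)-\kappa(\xi+\delta_x,y)\big)\,\dd y
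\]
is finite. These conditions follow from those of \cite[Theorem 1.1]{EHS}. The \emph{spectral constant} $\beta$ is the smallest non-negative number such that
\[
\iint\kappa(\xi,x)\big(\kappa(\xi,y)-\kappa(\xi+\delta_x,y)\big)g(x)g(y)\,\dd x\,\dd y\ge-\beta\int\kappa(\xi,x)g(x)^2\,\dd x
\]
for all finite $\xi$ and all bounded $g$ with compact support. We call $\kappa$ \emph{positive definite} if $\beta=0$.

A \emph{pair potential} is an even measurable $\phi:\R^d\to[0,\infty]$ such that $f:=1-e^{-\phi}$ is integrable. In this case
\[
\kappa(\xi,x)=z\prod_{y\in\xi}(1-f(x-y)),\qquad \eps=z\int f,\qquad \beta=z\sup_k\big(-\widehat f(k)\big).
\]
For hard spheres, $f$ is the indicator function of a ball.

\subsubsection{Non-Local Transport Geometry}
We use the distance constructed in \cite{EHS}. On a box $\Lambda$, a \emph{solution to the continuity equation} consists of simple laws $\dP_r$ on $\Gamma_\Lambda$ with finite mean particle number and signed measures $\dV_r$ on $\Gamma_\Lambda\times\Lambda$, $r\in[0,1]$, with time-integrable total variation, such that
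\begin{equation}\label{eq:ce}
\int F\,\dd\dP_r-\int F\,\dd\dP_0=\int_0^r\!\!\int DF\,\dd\dV_u\,\dd u
\end{equation}
for all bounded measurable $F$. See \cite[Section 4]{DHS} and \cite[Theorem 2.14]{EHS} for the equivalence with the distributional formulation. Let $\theta(u,v)=\int_0^1u^{1-p}v^p\,\dd p$ be the logarithmic mean and $C_\dP$ the reduced Campbell measure of $\dP$. The Lagrange functional is
\[
\LLL_\Lambda(\dP,\dV):=\int_{\Gamma_\Lambda\times\Lambda}\frac{|\dd\dV|^2}{\theta(\kappa\,\dd\dP\,\dd x,\ \dd C_\dP)},
\]
computed from the densities with respect to any dominating measure. Measures on a larger domain are first restricted to $\Lambda$. The time integral of $\LLL_\Lambda$ is called the action. For $\dP_0,\dP_1\in\PPP_s$ one sets
\[
\W^2(\dP_0,\dP_1):=\inf\,\sup_{n}\frac1{|\Lambda_n|}\int_0^1\LLL_{\Lambda_n}(\dP_r,\dV_r)\,\dd r.
\]
The infimum runs over the stationary pairs $(\dP_r,\dV_r)$ joining $\dP_0$ to $\dP_1$ whose restrictions to boxes are solutions.

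Let $\dR_\Lambda$ be the Papangelou measure in $\Lambda$ with empty boundary condition. The specific relative entropy is
\[
\EEE(\dP):=\lim_{n\to\infty}\frac1{|\Lambda_n|}\Ent(\dP_{|\Lambda_n}|\dR_{\Lambda_n}),\qquad\dP\in\PPP_s.
\]
If $\kappa$ has finite range or comes from a pair potential, this is the functional $\EEE(\dP|\dR)$ of \cite{EHS} for any stationary Papangelou measure $\dR$, see Lemma~\ref{lem:entropy}. Let $(\Sg_t^*)_{t\ge0}$ be the evolution on $\PPP_s$ under the dynamics with birth rate $\kappa$ and death rate $1$. We say that EVI$(K)$ holds if
\begin{equation}\label{eq:evi}
\frac12\frac{\dd^+}{\dd t}\W^2(\Sg_t^*\dP_0,\dP_1)+\frac K2\W^2(\Sg_t^*\dP_0,\dP_1)\le\EEE(\dP_1)-\EEE(\Sg_t^*\dP_0),\qquad t>0,
\end{equation}
whenever $\EEE(\dP_1)<\infty$ and $\W(\dP_0,\dP_1)<\infty$. Here $\dd^+/\dd t$ is the upper right derivative. The \emph{optimal curvature constant} $K_*$ is the supremum of all such $K$. Finally, define
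\begin{equation}\label{eq:K}
\K(\eps):=\frac12+\frac12\inf_{\ell\ne0}\bigg[\frac{1-e^{-\ell}}\ell-\eps\Big(\frac1\ell-\frac1{e^\ell-1}\Big)\bigg].
\end{equation}
This concave function equals $\frac12$ for $\eps\le1$ and is smaller than $\frac12$ for $\eps>1$. It is positive exactly for $\eps<\eps_*=3.888\ldots$, see Section~\ref{sec:logmean}.

\begin{satz}[EVI]\label{thm:evi}
EVI$(K)$ holds in each of the following cases:
\begin{itemize}
\item[$(i)$] $\kappa$ is positive definite, $\eps\le4$, and $K=\K(\eps)$;
\item[$(ii)$] $\kappa$ comes from a radially non-increasing pair potential, $\eps\le1$, and $K=\frac12$;
\item[$(iii)$] $\kappa$ comes from a pair potential, $\eps\le4$, $0<\beta<1$, and $K=\K(\eps)-C/\log(1/\beta)$, where $C$ is an absolute constant.
\end{itemize}
\end{satz}

The second main result is the matching upper bound.

\begin{satz}[Optimality]\label{thm:upper}
For every pair potential and every activity, $K_*\le\K(\eps)$.
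\end{satz}

\begin{kor}[Exact curvature]\label{kor:exact}
Let $\kappa$ come from a pair potential $\phi$.
\begin{itemize}
\item[$(i)$] If $\widehat f\ge0$, then $K_*=\K(\eps)$ for $\eps\le4$, and $K_*>0$ if and only if $\eps<\eps_*$.
\item[$(ii)$] If $\phi$ is radially non-increasing, then $K_*=\frac12$ if and only if $\eps\le1$.
\item[$(iii)$] Uniformly over radially non-increasing $\phi$ and $\eps\le4$, we have $K_*=\K(\eps)+O(1/d)$ as $d\to\infty$.
\end{itemize}
\end{kor}

The usual consequences of the EVI inherit the new constants.

\begin{kor}[Geodesic convexity and contractivity]\label{kor:cons}
In the setting of Theorem~\ref{thm:evi}, the functional $\EEE$ is $K$-convex along every $\W$-geodesic, and $\W(\Sg_t^*\dP_0,\Sg_t^*\dP_1)\le e^{-Kt}\W(\dP_0,\dP_1)$ on $\{\EEE<\infty\}$. If $K>0$, then also $\EEE(\Sg_t^*\dP)\le e^{-2Kt}\EEE(\dP)$.
\end{kor}

\begin{bsp}\label{bsp:pd}
The potentials with $f(x)=e^{-|x|^2}$ and with $f=|B|^{-1}\ind_B*\ind_B$, for a centered ball $B$, are positive definite. Determinantal interactions are examples that do not come from a pair potential. Let $J\ge0$ be a bounded convolution operator on $L^2(\R^d)$ with integrable symbol, and write its kernel as $\langle j_x,j_y\rangle$ with $j_x=J^{1/2}\delta_x$. Put $\kappa(\xi,x)=\|\Pi_\xi j_x\|^2$, where $\Pi_\xi$ projects onto $\{j_y:y\in\xi\}^\perp$. Then
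\[
\kappa(\xi,x)\big(\kappa(\xi,y)-\kappa(\xi+\delta_x,y)\big)=|\langle\Pi_\xi j_x,j_y\rangle|^2 .
\]
Hence $\beta=0$ by the Schur product theorem, and integration in $y$ gives $\eps\le\|J\|$.
\end{bsp}

We do not determine $K_*$ for hard spheres in a fixed dimension when $\eps>1$, nor its negative value for positive definite potentials when $\eps>4$. For a general repulsive $\kappa$, our argument only reproduces the constant of \cite{EHS}, under weaker assumptions (Remark~\ref{bem:general}).

\subsubsection{Connection to the Literature}
Entropic Ricci curvature of Markov chains goes back to Maas \cite{Maa}, Erbar and Maas \cite{EM}, and Mielke \cite{Mie}. The geometry was carried over to Poisson processes by Dello Schiavo, Herry, and Suzuki \cite{DHS} and to the stationary setting by Huesmann and Stange \cite{HS}. The closest earlier work is \cite{EHS}, which supplies the distance $\W$ and the inequality that we sharpen. It builds on the Bochner method of \cite{BCDP,DP} and its perturbative use for curvature in \cite{FM,EHMT}. Pedrotti \cite{Ped} obtained further bounds for lattice models from contractive couplings. For hard-core models, the curvature bounds of \cite{EHMT,Ped} also require a condition of Dobrushin type.

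The idea of exploiting positive definiteness in a Bochner formula is due to Kondratiev, Kuna, and Ohlerich \cite{KKO}, who obtain a spectral gap when $\beta<1$. G\"obel, Jenssen, Michelen, Pappik, Perkins, and Schiller \cite{GJM} deduce uniqueness and mixing for exponentially decaying potentials under this condition, and Chen and Wang \cite{CW} relate it to ultra-log-concavity. The spectral gap tests the Hessian of the entropy only at equilibrium, whereas curvature tests it at every measure. Theorem~\ref{thm:upper} shows that the two behave differently: a positive definite potential has a spectral gap at every activity, but its curvature is negative for $\eps>\eps_*$.

\subsection{Proof Idea}
\subsubsection{The Bochner Inequality}
In a box, the Hessian of the entropy splits into a non-negative term, which compares neighboring configurations, and a quadratic form at each single configuration. The diagonal of this form is non-negative exactly when $K\le\K(\eps)$. Its off-diagonal kernel is the interaction multiplied by a sum of two mobilities, so it need not be positive definite even if $\kappa$ is. We write the sum of the mobilities as a positive definite kernel plus a remainder that can be absorbed. For hard spheres we must also use the non-negative term, which is discarded in \cite{EHS}. The Dobrushin bound has some slack after a particle has been added, and this term lets us transfer the slack back to the original configuration.

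\subsubsection{Infinite-Volume Limit}
We derive the finite-volume EVI without discretization, by the curve perturbation of Daneri and Savar\'e \cite{DS} and an intertwining relation in the spirit of \cite{CJ,DHS}. As in \cite{HS,EHS}, we then average over shifts and use superadditivity.

\subsubsection{Optimality}
We place particles on thin stripes in an otherwise empty space. As the space fills up, the birth rate drops at relative speed $\eps$. This lowers the mobility and slows the contraction of two such states by exactly the amount in \eqref{eq:K}.

\section{Preliminaries}
\subsection{The Logarithmic Mean}\label{sec:logmean}
For $s=e^\ell>0$ we put
\[
\theta=\theta(1,s)=\frac{e^\ell-1}\ell,\qquad a=\partial_1\theta(1,s)=\frac{e^\ell-1-\ell}{\ell^2},\qquad b=\partial_2\theta(1,s)=\frac{e^{-\ell}-1+\ell}{\ell^2},
\]
and $A=\sqrt{sa}$, $\tau=\theta-A$. Since $a=\int_0^1(1-p)e^{p\ell}\dd p$ and $b=\int_0^1(1-p)e^{-p\ell}\dd p$, the functions $\theta,a,b,A$ are log-convex in $\ell$. Moreover, $\theta,a,A$ increase from $0$ to $\infty$, and $b$ decreases from $\infty$ to $0$. A direct computation, together with concavity and homogeneity of the mean, gives
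\begin{equation}\label{eq:ids}
a+bs=\theta,\qquad a+b=\theta^2/s,\qquad au+bv\ge\theta(u,v)\quad(u,v\ge0).
\end{equation}
Define
\[
w_K:=(1-2K)\theta+a+b-\eps a.
\]
The bracket in \eqref{eq:K} equals $(a+b-\eps a)/\theta$, so $\K(\eps)$ is the largest $K$ for which $w_K\ge0$ for all $s$. As $s\to\infty$, we have $(a+b)/\theta\to0$ and $b/a\to0$. Thus $\K(\eps)\le\frac12$, with equality if and only if $\eps\le1$. Further, $\K(\eps)>0$ if and only if
\[
\eps<\eps_*:=\min_{s>0}\frac{\theta+a+b}a .
\]
The choice $s=2$ shows that $\eps_*<3.89$. Numerically, $\eps_*=3.888\ldots$.

Table~\ref{tab:values} lists the values of the explicit functions above that we need.

\begin{table}[ht]
\centering\small
\begin{tabular}{r|rrr|l|l}
$\ell$&$A$&$\tau$&$b$&lower bound for $b$&used for $A$ in\\\hline
$-5$&0.0329&0.1658&5.6965&&\\
$-4$&0.0588&0.1866&3.0999&&\\
$-3$&0.1065&0.2103&1.7873&$3.33-14.51A$&$[0,0.13]$\\
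$-2$&0.1960&0.2363&1.0973&$1.904-4.121A$&$[0.13,0.225]$\\
$-1.5$&0.2678&0.2501&0.8808&$1.473-2.214A$&$[0.225,0.3]$\\
$-1$&0.3679&0.2642&0.7183&$1.157-1.195A$&$[0.3,0.43]$\\
$-0.5$&0.5084&0.2786&0.5949&$0.924-0.649A$&$[0.43,0.7]$\\
$0$&0.7071&0.2929&0.5000&&\\
$1$&1.3973&0.3210&0.3679&$0.516-0.107A$&$[0.7,2]$\\
$2$&2.8474&0.3471&0.2838&$0.3768-0.0327A$&$[2,4]$\\
$3$&5.9915&0.3703&0.2278&$0.2886-0.0102A$&$[4,9]$\\
$4$&13.0095&0.3900&0.1886&$0.2303-0.00321A$&$[9,29]$\\
$5$&29.0764&0.4062&0.1603&&\\
$7$&156.0894&0.4296&0.1225&&
\end{tabular}
\medskip
\caption{Values rounded to four decimals, and affine lower bounds for $b$.}\label{tab:values}
\end{table}

\begin{lem}\label{lem:scalar}
\begin{itemize}
\item[$(i)$] The function $\tau$ is non-decreasing, and $0<\tau\le\frac12$.
\item[$(ii)$] For $A\le29$ we have $b\ge\underline b(A)$, where $\underline b$ is the piecewise linear interpolation of
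\[
\begin{array}{c|ccccccccccc}
A&0&0.13&0.225&0.3&0.43&0.7&1&2&4&9&29\\\hline
\underline b&3.33&1.368&0.974&0.798&0.643&0.441&0.409&0.302&0.246&0.196&0.137
\end{array}
\]
\end{itemize}
\end{lem}
\begin{proof}
A dot denotes the derivative in $\ell$.

$(i)$ By \eqref{eq:ids}, $A^2=\theta^2-\theta+a<\theta^2$. Since $a=\theta-\dot\theta$ and $\dot\theta$ is log-convex, $\dd a/\dd\theta=1-\ddot\theta/\dot\theta$ decreases. So $a$ is a concave function of $\theta$. For $c>0$, the inequality $|\theta-c|\le A$ is equivalent to $a\ge(1-2c)\theta+c^2$. It therefore holds on an interval of values of $\theta$, and this interval contains $c$. Hence $\{\tau\le c\}$ is an initial interval, which proves monotonicity. For $c=\frac12$ the interval is unbounded, because $a\to\infty$.

$(ii)$ For $c\ge0$, the function $b+cA$ is convex in $\ell$. So the graph of $b$ as a function of $A$ lies above all its tangents. The lines in Table~\ref{tab:values} are these tangents with both coefficients rounded down. Their slopes $\dot b/\dot A$ are computed from
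\[
\dot a=\frac{(\ell-2)e^\ell+\ell+2}{\ell^3},\qquad \dot b=-e^{-\ell}\dot a,\qquad \dot A=\frac{e^\ell(a+\dot a)}{2A}.
\]
Each line dominates $\underline b$ at the nodes in its interval.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $s,s'>0$ and $q\ge0$, and let $\theta',a'$ be the values of $\theta,a$ at $s'$. For all $V,V'\in\R$,
\[
(a+bs')V^2-2\theta'VV'+(\theta'+qa')V'^2\ge\frac q{1+q}\,aV^2 .
\]
\end{lem}
\begin{proof}
From $1/\theta(u,v)=\int_0^\infty\frac{\dd r}{(u+r)(v+r)}$ we see that $q\mapsto1/\theta(\frac1{1+q},s')$ is concave. Its tangent at $q=0$ is $(\theta'+qa')/\theta'^2$. With \eqref{eq:ids}, this gives
\[
\frac a{1+q}+bs'\ge\theta\Big(\frac1{1+q},s'\Big)\ge\frac{\theta'^2}{\theta'+qa'}.
\]
The claim follows by minimizing over $V'$.
\end{proof}

\subsection{Papangelou Measures and Entropy}
Let $\pi_\Lambda$ be the Poisson law on $\Gamma_\Lambda$ with intensity $z$. For $\xi=\sum_{i\le j}\delta_{x_i}$, define the energy by $e^{-U(\xi)}=z^{-j}\prod_{i\le j}\kappa(\sum_{l<i}\delta_{x_l},x_i)$. It is well-defined by $(\mathbf{CC})$, and non-negative and superadditive by $(\mathbf{RP})$. For bounded $\Lambda$ we have $\dR_\Lambda=\Xi_\Lambda^{-1}e^{-U}\pi_\Lambda$ with $e^{-z|\Lambda|}\le\Xi_\Lambda\le1$, and the GNZ equation reads $C_{\dR_\Lambda}=\kappa\,\dR_\Lambda\otimes\dd x$. The free energy
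\[
\mathcal F_\Lambda(\dP):=\Ent(\dP_{|\Lambda}|\pi_\Lambda)+\int U\,\dd\dP_{|\Lambda}=\Ent(\dP_{|\Lambda}|\dR_\Lambda)-\log\Xi_\Lambda
\]
is non-negative, convex in $\dP$, and superadditive in $\Lambda$. The function $\Lambda\mapsto-\log\Xi_\Lambda$ is superadditive as well.

\begin{lem}\label{lem:entropy}
The limit $\mathsf p=\lim_n|\Lambda_n|^{-1}\log\Xi_{\Lambda_n}$ exists, and
\begin{equation}\label{eq:sup}
\EEE(\dP)=\sup_m\frac{\mathcal F_{\Lambda_m}(\dP)}{|\Lambda_m|}+\mathsf p,\qquad\dP\in\PPP_s .
\end{equation}
In particular, $\EEE$ is lower semicontinuous for local convergence in total variation. If $\kappa$ has finite range or comes from a pair potential, then $\EEE(\dP)=\lim_n|\Lambda_n|^{-1}\Ent(\dP_{|\Lambda_n}|\dR_{|\Lambda_n})$ for every stationary Papangelou measure $\dR$.
\end{lem}
\begin{proof}
The first part is Fekete's lemma. Let $\Lambda=\Lambda_n$. By the DLR equation, $\dd\dR_{|\Lambda}/\dd\dR_\Lambda=g/\int g\,\dd\dR_\Lambda$ with $g(\xi)=\E\,e^{-U(\xi;\eta)}$. Here $\eta$ has law $\dR$ conditioned on $\eta(\Lambda)=0$, and $U(\xi;\eta)\ge0$ is the interaction energy, which increases with $\eta$. The Papangelou intensity of $\eta$ is at most $z$, so $\eta$ is stochastically dominated by $\pi_{\Lambda^c}$ \cite{GK97}. Hence $0\le-\log g\le O(n^{d-1})$ for finite range, and
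\[
0\le-\log g(\xi)\le z\sum_{x\in\xi}\int_{\Lambda^c}f(x-y)\,\dd y
\]
for pair potentials. In both cases $\log g$ has mean $o(|\Lambda_n|)$ under $\dP$ and under $\dR_\Lambda$. By Jensen's inequality, $\log\int g\,\dd\dR_\Lambda=o(|\Lambda_n|)$ as well.
\end{proof}

\subsection{Continuity Equation}
By truncation, \eqref{eq:ce} extends to all $F$ for which $DF$ is bounded. We use three properties of the Lagrange functional.
\begin{itemize}
\item[(L1)] $\LLL_\Lambda$ is convex and shift-covariant, and by $(\mathbf{RP})$ it is superadditive in $\Lambda$ \cite[Lemmas 8.14 and 8.15]{EHS}.
\item[(L2)] If a solution on a box has finite action and one endpoint is absolutely continuous with respect to $\dR_\Lambda$, then $\dP_r\ll\dR_\Lambda$ for all $r$ and $\dV_r\ll C_{\dR_\Lambda}$ for a.e.\ $r$ \cite[Lemmas 4.1 and 4.6]{EHS}.
\item[(L3)] By the Cauchy--Schwarz and Jensen inequalities, every bounded $g$ satisfies
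\[
\Big(\int|g|\,\dd|\dV|\Big)^2\le\LLL_\Lambda(\dP,\dV)\ \theta\Big(\iint g^2\kappa\,\dd\dP\,\dd x,\int g^2\,\dd C_\dP\Big).
\]
\end{itemize}

\subsection{Spatial Birth-and-Death Processes}
We use the graphical construction of Garcia and Kurtz \cite{GK06}. Proposals $(x,t,u)\in\R^d\times[0,\infty)\times[0,z]$ form a unit-rate Poisson process, and a particle is born at $x$ at time $t$ if $u\le\kappa(\xi_{t-},x)$. All proposals and initial particles carry independent unit exponential lifetimes. Let $\xi^n$ be the process that uses only the initial particles and proposals in $\Lambda_n$.

\begin{lem}\label{lem:dynamics}
For every initial law $\dP\in\PPP_s$, there is a unique adapted solution $(\xi_t)$ that is jointly stationary with the input. Its law at time $t$ defines $\Sg_t^*\dP$. Moreover,
\[
d_n(t):=|\Lambda_n|^{-1}\,\E\,|\xi^n_t-\xi_t|(\Lambda_n)\to0 .
\]
\end{lem}
\begin{proof}
For finite configurations, telescoping gives $\int|\kappa(\xi,y)-\kappa(\eta,y)|\dd y\le\eps|\xi-\eta|(\R^d)$. For a stationary $\xi$, conditions $(\mathbf{RP})$ and $(\mathbf{QL})$ give
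\begin{equation}\label{eq:ql}
e_n(\xi):=\frac1{|\Lambda_n|}\E\int_{\Lambda_n}\big(\kappa(\xi_{|\Lambda_n},y)-\kappa(\xi,y)\big)\dd y\to0 .
\end{equation}
Thus, for jointly stationary $\xi$ and $\eta$, the mean $\E|\kappa(\xi,0)-\kappa(\eta,0)|$ is at most $\eps$ times the intensity of $|\xi-\eta|$. With this Lipschitz estimate, Picard iteration gives existence and Gr\"onwall's lemma gives uniqueness. Likewise $d_n(t)\le\int_0^t(\eps d_n(r)+e_n(\xi_r))\,\dd r$, which proves the last claim.
\end{proof}
For finite-range intensities and for pair potentials, this is the process of \cite[Theorem 2.13]{GK06}, which is also defined for non-stationary initial laws.

\section{Transport Geometry for Non-Stationary Measures}
\subsection{General Framework and Definitions}
Fix a box $\Lambda$, over which all space integrals in this section are taken. Write $\dR=\dR_\Lambda$, $\C=C_\dR$, and $H=\Ent(\cdot|\dR)$. Let $\Sg_t$ be the semigroup of the dynamics in $\Lambda$, with generator
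\[
\fL F(\xi)=\int\kappa(\xi,y)D_yF(\xi)\,\dd y+\sum_{y\in\xi}\big(F(\xi-\delta_y)-F(\xi)\big).
\]
For functions $V$ on $\Gamma_\Lambda\times\Lambda$, define
\begin{align*}
\fM V(\xi,x)&:=\int\kappa(\xi+\delta_x,y)\big(V(\xi+\delta_y,x)-V(\xi,x)\big)\dd y+\sum_{y\in\xi}\big(V(\xi-\delta_y,x)-V(\xi,x)\big),\\
TV(\xi,x)&:=\int\big(\kappa(\xi,y)-\kappa(\xi+\delta_x,y)\big)V(\xi,y)\,\dd y,
\end{align*}
and $\vec\fL:=\fM-1-T$. With $F^-(\xi,x)=F(\xi)$ and $F^+(\xi,x)=F(\xi+\delta_x)$, we have
\begin{equation}\label{eq:comm}
(\fL F)^-=\fM F^-+TDF,\qquad(\fL F)^+=\fM F^+-DF,\qquad D\fL F=\vec\fL DF.
\end{equation}
Let $\C_2(\dd\xi,\dd x,\dd y)=\kappa(\xi+\delta_x,y)\,\dd y\,\C(\dd\xi,\dd x)$, and let a prime denote evaluation at $(\xi+\delta_y,x)$. The GNZ equation and $(\mathbf{CC})$ give
\begin{equation}\label{eq:gnz}
\int\sum_{y\in\xi}g(\xi-\delta_y,x,y)\,\dd\C=\int g\,\dd\C_2,\qquad \int V_1\,\fM V_2\,\dd\C=-\int(V_1'-V_1)(V_2'-V_2)\,\dd\C_2 .
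\end{equation}
So $\fM$ generates a $\C$-symmetric Markov semigroup. By $(\mathbf{CC})$, the operator $T$ is symmetric too, and its norm on $L^\infty(\C)$ and $L^1(\C)$ is at most $\eps$. Therefore $\vec\Sg_t=e^{t\vec\fL}$ is a symmetric semigroup on both spaces.

For bounded data, $\Sg_tF$ and $\vec\Sg_tV$ are bounded and solve the backward equations pointwise, with time derivatives of size $O(1+|\xi|)$. As $|\xi|$ has all moments under $\dR$, we may differentiate under the integrals below. In particular, differentiating $u\mapsto\int\vec\Sg_{t-u}V\,D\Sg_uF\,\dd\C$ gives $D\Sg_tF=\vec\Sg_tDF$.

For $\rho\ge0$, put $\hat\rho=\theta(\rho^-,\rho^+)$. If $\log\rho$ and $V$ are bounded, we evaluate $\theta,a,b,A$ at $s=\rho^+/\rho^-$ and set
\[
\mathcal A(\rho,V):=\int\hat\rho\,V^2\,\dd\C,\qquad
\mathcal B(\rho,V):=\int\Big[V^2\big(a(\fL\rho)^-+b(\fL\rho)^+\big)-2\hat\rho\,V\vec\fL V\Big]\dd\C .
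\]

\subsection{Gradient Flows}
The goal of this section is the following integrated EVI. Let $c_K(t):=\int_0^1e^{-2Krt}\dd r$.

\begin{satz}\label{thm:finite}
Let $\kappa$ and $K$ be as in Theorem~\ref{thm:evi}, and let $t>0$. Suppose that $H(\dP_1)<\infty$ and that $\dP_0,\dP_1$ are joined by a solution on $\Lambda$ with action less than $B$. Then there is a solution $(\tilde\dP,\tilde\dV)$ from $\dP_1$ to $\Sg_t^*\dP_0$ such that
\begin{equation}\label{eq:finite}
\int_0^r\LLL_\Lambda(\tilde\dP_u,\tilde\dV_u)\,\dd u+2tH(\tilde\dP_r)\le c_K(t)B+2tH(\dP_1),\qquad r\in[0,1].
\end{equation}
If $\dP_0=\dP_1$, this holds with $B=0$ for every $\kappa$.
\end{satz}

It rests on a Bochner inequality, which we prove first.

\begin{prop}\label{prop:bochner}
Let $\kappa$ and $K$ be as in Theorem~\ref{thm:evi}. Then $\mathcal B(\rho,V)\ge2K\mathcal A(\rho,V)$ whenever $\log\rho$ and $V$ are bounded.
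\end{prop}

\subsection{Proof of Proposition~\ref{prop:bochner}}
\subsubsection{Reduction to a Single Configuration}
For fixed $\xi$, let $\mu(\dd x)=\kappa(\xi,x)\dd x$, and indicate evaluation at $(\xi,x)$ by the subscript $x$. Put
\[
f_{xy}:=1-\frac{\kappa(\xi+\delta_x,y)}{\kappa(\xi,y)},\qquad q_{xy}:=\int f_{xv}f_{yv}\,\mu(\dd v).
\]
These are the symmetric kernels of $T$ and $T^2$ on $L^2(\mu)$. We have $T1\le\eps$ pointwise and $T\ge-\beta$ as an operator. For a pair potential, $f_{xy}=f(x-y)$. We set
\[
M:=\frac{f+q}{1+q}=f+(1-f)\frac q{1+q}\quad\text{for pair potentials},\qquad M:=f\quad\text{otherwise}.
\]
In the rest of this subsection, integrals without a specified measure are taken with respect to $\mu$. Define
\[
X:=\int w_KV^2,\qquad Y:=\iint M_{xy}\,a_xs_yV_x^2,\qquad Z:=\iint f_{xy}(\theta_x+\theta_y)V_xV_y .
\]
Symmetrization and the inequality of arithmetic and geometric means give
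\begin{equation}\label{eq:Y}
Y\ge\iint M_{xy}A_xA_y|V_xV_y| .
\end{equation}

\begin{lem}\label{lem:reduction}
For every $K\in\R$, we have $\mathcal B(\rho,V)-2K\mathcal A(\rho,V)\ge\int(X+Y+Z)\,\rho\,\dd\dR$.
\end{lem}
\begin{proof}
By \eqref{eq:comm} and \eqref{eq:ids}, $\mathcal B-2K\mathcal A=\mathcal B_1+\mathcal B_2+\mathcal B_3$, where
\begin{align*}
\mathcal B_1&=\int\big[V^2(a\,\fM\rho^-+b\,\fM\rho^+)-2\hat\rho\,V\fM V\big]\dd\C,\\
\mathcal B_2&=\int\rho^-aV^2(\eps-T1)\,\dd\C,\\
\mathcal B_3&=\int\rho^-\big[V^2(w_K+a\,Ts)+2\theta V\,TV\big]\dd\C .
\end{align*}
The term $\mathcal B_3$ is the claimed lower bound with $M=f$, and $\mathcal B_2\ge0$. By \eqref{eq:gnz} and $a+bs=\theta$,
\[
\mathcal B_1=\int\Big(\rho(\xi+\delta_y)\big[(a+bs')V^2-2\theta'VV'+\theta'V'^2\big]+\rho(\xi)\big[(a'+b's)V'^2-2\theta VV'+\theta V^2\big]\Big)\dd\C_2 .
\]
Both brackets are non-negative by Lemma~\ref{lem:transfer} with $q=0$. This settles the case $M=f$.

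Now consider a pair potential. For numbers $f_i\in[0,1]$ we have $1-\prod_i(1-f_i)\ge\sum_if_i\prod_{j\ne i}(1-f_j)$. Hence
\[
\eps-T1(\xi,x)\ge\int f(x-v)\big(z-\kappa(\xi,v)\big)\dd v\ge\sum_{y\in\xi}q_{xy}(\xi-\delta_y),
\]
and \eqref{eq:gnz} yields $\mathcal B_2\ge\int\rho(\xi+\delta_y)\,q_{xy}\,a'V'^2\,\dd\C_2$. We add this to the first bracket of $\mathcal B_1$ and apply Lemma~\ref{lem:transfer}:
\[
\mathcal B_1+\mathcal B_2\ge\int\rho(\xi+\delta_y)\frac{q_{xy}}{1+q_{xy}}aV^2\,\dd\C_2
=\int\Big(\iint(1-f_{xy})\frac{q_{xy}}{1+q_{xy}}a_xs_yV_x^2\Big)\rho\,\dd\dR .
\]
This is the remaining part of $Y$.
\end{proof}

It remains to prove $X+Y+Z\ge0$ for each fixed $\xi$.

\begin{bem}\label{bem:general}
Let $\eps\le1$ and $K=\frac12(1-\eps)$. Then $w_K\ge\eps(\theta+b)$, and $b_x+a_xs_y\ge\theta_y$ by \eqref{eq:ids}. So $X+Y\ge\iint f_{xy}(\theta_x+\theta_y)V_x^2\ge-Z$. This is the estimate of \cite{EHMT,EHS} in our notation. With the arguments below, it gives EVI$(\frac{1-\eps}2)$ for every $\kappa$ in our setting with $\eps\le1$.
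\end{bem}

\subsubsection{Positive Definite Interactions}
Case $(i)$ is contained in the next lemma.

\begin{lem}\label{lem:pd}
Let $\eps\le4$ and $K=\K(\eps)$. Then $w_K\ge0$ and
\[
Z\ge-\tfrac{99}{100}(X+Y)-\beta\int(\theta+2)^2V^2 .
\]
\end{lem}
\begin{proof}
Let $\lambda=\sqrt8/5$, and put $u=-\lambda^{-1}(\frac23-\theta-A)_+$ and $v=\theta-\frac23-\lambda u$. As $\tau\le\frac12$, we have $|v|\le A$. We claim that
\begin{equation}\label{eq:u}
\eps u^2\le w_K .
\end{equation}
Since $w_K\ge0$, we may assume $\theta+A<\frac23$. By Table~\ref{tab:values}, this forces $A<0.225$, so that $s<1$ and $2a<0.65$. Evaluating $w_K\ge0$ at $s=1$ gives $1-2K\ge\frac\eps2-1$. For $s<1$ we have $a+b\ge\theta\ge a$, and therefore
\[
w_K\ge(a+b-\theta)+\eps\Big(\frac\theta2-a\Big)\ge\frac\eps4(b+\theta-3a)\ge\frac\eps4(b-2a).
\]
So it suffices to show $\chi:=\frac{25}2(\frac23-\theta-A)^2+2a\le b$. We distinguish three ranges.
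\begin{itemize}
\item If $\ell\le-5$, then $\chi\le\frac{25}2(\frac23-\theta)^2+2\theta\le\frac{50}9<b$.
\item If $-5\le\ell\le-4$, then $\theta+A\ge0.231$ and $2a\le0.38$, so $\chi\le2.76<b$.
\item If $\ell\ge-4$, then $A\ge0.058$ and $\chi\le\frac{25}2(0.481-2A)^2+0.65$. This convex function lies below $\underline b$ at $A=0.058$, $0.13$, and $0.225$, hence also between these points.
\end{itemize}
This proves \eqref{eq:u}.

Let $G=\frac{\sqrt3}2(\theta+\frac23,\ \lambda v-u)\in\R^2$. Expanding the products, and using $\theta-\frac23=v+\lambda u$ and $\frac34(1+\lambda^2)=\frac{99}{100}$, we find
\[
\theta_x+\theta_y=G_x\cdot G_y-\tfrac{99}{100}(v_xv_y+u_xu_y).
\]
On the diagonal this shows $|G|^2\le2\theta+\theta^2+2\le(\theta+2)^2$. Now integrate against $f_{xy}V_xV_y$. The $G$-term is at least $-\beta\int|G|^2V^2$. The integral of $v_xv_y$ is at most $Y$ by \eqref{eq:Y}. The integral of $u_xu_y$ is at most $\eps\int u^2V^2\le X$.
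\end{proof}

\subsubsection{Pair Potentials}
When $\beta>0$, the error in Lemma~\ref{lem:pd} is too large where $s$ is large. The next lemma uses the kernel $q$ in $M$ to treat this region.

\begin{lem}\label{lem:absorb}
Suppose that
\begin{equation}\label{eq:gamma}
\int(Tg)^2\le\gamma\iint M_{xy}g_xg_y\qquad\text{for all bounded }g\ge0 .
\end{equation}
Let $h\ge0$, and let $k$ be a symmetric kernel with $0\le k_{xy}\le A_xA_y+A_xh_y+A_yh_x$. Then
\[
\iint f_{xy}k_{xy}V_xV_y\ge-Y-\gamma\int h^2V^2 .
\]
\end{lem}
\begin{proof}
Let $V_\pm$ be the positive and negative parts of $V$, and $g_\pm=AV_\pm$. Dropping the pairs of equal sign, we bound the left-hand side from below by
\[
-2\int g_+Tg_--2\int hV_-\,Tg_+-2\int hV_+\,Tg_- .
\]
Use $2hV_\mp Tg_\pm\le\gamma h^2V_\mp^2+\gamma^{-1}(Tg_\pm)^2$, then \eqref{eq:gamma} and $f\le M$. The result is at least $-\iint M_{xy}A_xA_y|V_xV_y|-\gamma\int h^2V^2$. We conclude by \eqref{eq:Y}.
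\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bochner} in case $(iii)$]
Let $w$ and $X$ be formed with $K=\K(\eps)$. Since $q\le\eps\le4$, we have $M\ge q/5$, so \eqref{eq:gamma} holds with $\gamma=5$. As $w\ge b-3a$, there is an absolute constant $s_0<1$ such that $w\ge5\cdot600^2$ for $s\le s_0$. Let $S=\beta^{-1/3}$. We split $Z$ according to three classes of pairs.

The pairs with $s_x,s_y\le S$ are handled by Lemma~\ref{lem:pd}, applied to $V\ind_{\{s\le S\}}$. For $s\le S$,
\[
\beta(\theta+2)^2\le9\beta^{1/3}\le\frac w{200}+\frac{9\beta^{1/3}}{\theta(1,s_0)}\,\theta .
\]

If $s_x>S$ and $s_y\le s_0$, then $\theta_x+\theta_y\le3A_x$, because $\theta^2\le2A^2$ for $s\ge1$. We apply Lemma~\ref{lem:absorb} with $h=600\cdot\ind_{\{s\le s_0\}}$ to $200$ times the kernel. These pairs and their transposes then contribute at least $-\frac1{200}(X+Y)$.

If $s_x>S$ and $s_0<s_y\le s_x$, then $\theta_x/s_x\le1/\log S$, and
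\[
2(\theta_x+\theta_y)|V_xV_y|\le4\theta_x|V_xV_y|\le\frac{a_ys_xV_y^2}{200}+\frac{800}{a(s_0)\log S}\,\theta_xV_x^2 .
\]

Adding the three contributions gives $X+Y+Z\ge-\frac{2C}{\log(1/\beta)}\int\theta V^2$ with an absolute constant $C$. This is the required inequality for $K=\K(\eps)-C/\log(1/\beta)$.
\end{proof}

\subsubsection{Radially Non-Increasing Potentials}
\begin{lem}\label{lem:radial}
Let $\phi$ be radially non-increasing and $\eps\le1$. Then \eqref{eq:gamma} holds and $\beta\le\bar\beta$, where
\[
(\gamma,\bar\beta)=\big(\tfrac65,\tfrac{11}{50}\big)\ \text{ if }d=1,\qquad(\gamma,\bar\beta)=\big(\tfrac75,\tfrac2{15}\big)\ \text{ if }d\ge2 .
\]
\end{lem}
\begin{proof}
For $d=1$, the function $f$ is a mixture of indicators of centered intervals. For $d\ge2$, its two-dimensional marginals are mixtures of indicators of centered discs. The bound on $\beta$ thus follows from the classical values $\min\frac{\sin u}u=-0.2172\ldots$ and $\min\frac{2J_1(u)}u=-0.1322\ldots$, where $J_1$ is the Bessel function; cf.\ \cite[Table 1]{GJM}.

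Fix $e=x-y$ and write $f=f(e)$ and $q=q_{xy}$, so that $q\le z\int f(v)f(v-e)\,\dd v$. On the half-space $v\cdot e\le0$ we have $f(v-e)\le f$. Hence
\begin{equation}\label{eq:q1}
q\le\tfrac12(1+f).
\end{equation}

Let $d=1$. By \eqref{eq:q1}, $f(2-q)\ge q(2q-1)$, which is equivalent to $M\ge\frac13f+\frac23q$. Split $Tg(v)=T_+g(v)+T_-g(v)$ into the integrals over the right and left of $v$. If $x$ and $y$ lie on the same side of $v$, the smaller of $f(x-v)$ and $f(y-v)$ is at most $f(x-y)$. Therefore
\[
\int(Tg)^2\le2\int(T_+g)^2+2\int(T_-g)^2\le2\iint f_{xy}g_xg_y .
\]
It follows that $\iint M_{xy}g_xg_y\ge(\frac16+\frac23)\int(Tg)^2$.

Let $d\ge2$. The cap $Q=\{|v|\le|e|,\ v\cdot e>|e|^2/2\}$ fills at most the fraction $\frac13-\frac{\sqrt3}{4\pi}<\frac15$ of the ball $\{|v|\le|e|\}$. Indeed, this is the value for $d=2$, and the fraction decreases with $d$ because the marginal of the unit ball is proportional to $(1-u^2)^{(d-1)/2}$. The share of the sphere $\{|v|=r\}$ in $Q$ increases with $r\le|e|$, while $f$ decreases. So Chebyshev's integral inequality gives $z\int_Qf(v)\,\dd v\le\frac15$. By the symmetry $v\mapsto e-v$, we conclude that
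\[
q\le2z\int_{v\cdot e>|e|^2/2}f(v)f(v-e)\,\dd v\le\tfrac25+2f .
\]
This implies $f\ge\frac57q(q-\frac25)$ if $q\le0.7$, and \eqref{eq:q1} implies the same if $q\ge0.7$. Equivalently, $M\ge\frac57q$.
\end{proof}

\begin{lem}\label{lem:cert}
For both pairs $(\gamma,\bar\beta)$ in Lemma~\ref{lem:radial}, there are non-negative functions $h,G,E$ of $s$ such that
\begin{gather}
-E_xE_y\le\theta_x+\theta_y-G_xG_y\le A_xA_y+A_xh_y+A_yh_x+E_xE_y,\label{eq:pair}\\
\gamma h^2+\bar\beta G^2+E^2\le b .\label{eq:diag}
\end{gather}
\end{lem}
\begin{proof}
We use $A$ as the variable. Let $N=27$ if $d=1$, and $N=110$ if $d\ge2$. Define functions by linear interpolation of the following values.
\[
\begin{array}{l|ccccc}
A&0&0.3&1&2&N\\\hline
\Theta^-&0&0.55&1.25&2.25&N+0.25\\
\Theta^+&0.27&0.57&1.36&2.41&N+0.5\\
E&0.69&0&0&0&0\\\hline
h\ \ (d=1)&1.03&0.74&0.15&0.08&0\\
G\ \ (d=1)&0.69&0.78&1.24&1.13&0\\\hline
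h\ \ (d\ge2)&1.01&0.71&0.15&0&0\\
G\ \ (d\ge2)&0.69&0.79&1.24&1.22&0
\end{array}
\]
For $A\ge N$, let $h=G=E=0$ and continue $\Theta^\pm$ with slope $1$.

We first show $\Theta^-\le\theta\le\Theta^+$. For $A\ge0.3$ we have $\tau\ge0.25$. For $A\le0.3$, the lower bound follows because $\theta^2/A^2=1+b/a$ decreases. For the upper bound, note that $\tau$ and $\Theta^+-A$ are both non-decreasing and that $\tau\le0.27$ for $\ell\le-1$. In each later row of Table~\ref{tab:values}, the value of $\tau$ is at most the value of $\Theta^+-A$ in the preceding row. For $A\ge N$ we use $\tau\le\frac12$.

For \eqref{eq:pair}, it now suffices to prove
\begin{align*}
G_xG_y&\le\Theta^-_x+\Theta^-_y+E_xE_y,\\
\Theta^+_x+\Theta^+_y&\le A_xA_y+A_xh_y+A_yh_x+G_xG_y+E_xE_y .
\end{align*}
Between consecutive nodes, both sides are affine in each of $A_x$ and $A_y$. So on $[0,N]^2$ it is enough to check the $15$ pairs of nodes, which is done by inserting the values above. For instance, for $d\ge2$ the second inequality at $(0.3,0.3)$, $(0.3,2)$, and $(0.3,N)$ reads $1.14\le1.1401$, $2.98\le2.9838$, and $111.07\le111.1$. The inequalities extend beyond $N$ because $G=0$ there and $A+h\ge1$ everywhere.

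Finally, the left-hand side of \eqref{eq:diag} is convex between consecutive nodes of $\underline b$. Its values at these nodes, rounded up, are as follows.
\[
\begin{array}{c|ccccccccccc}
A&0&0.13&0.225&0.3&0.43&0.7&1&2&4&9&29\\\hline
d=1&1.854&1.252&0.949&0.791&0.642&0.435&0.366&0.289&0.245&0.150&0\\
d\ge2&1.968&1.309&0.971&0.789&0.616&0.360&0.237&0.199&0.192&0.174&0.112
\end{array}
\]
They all lie below $\underline b$, so Lemma~\ref{lem:scalar} gives \eqref{eq:diag} for $A\le29$. For $29\le A\le110$, the left-hand side is at most $0.112$, while $b\ge0.122$. For $A\ge110$ it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bochner} in case $(ii)$]
For $K=\frac12$ and $\eps\le1$, we have $w_K\ge b$. By \eqref{eq:pair}, we can write $\theta_x+\theta_y=G_xG_y+k_{xy}+\tilde k_{xy}$, with $k$ as in Lemma~\ref{lem:absorb} and $|\tilde k_{xy}|\le E_xE_y$. We estimate the three terms by $T\ge-\bar\beta$, by Lemma~\ref{lem:absorb}, and by $T1\le1$. With \eqref{eq:diag}, this gives
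\[
Z\ge-Y-\int(\bar\beta G^2+\gamma h^2+E^2)V^2\ge-Y-X.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
The derivative of $u\mapsto\mathcal A(\Sg_u\rho,\vec\Sg_{t-u}V)$ is $\mathcal B(\Sg_u\rho,\vec\Sg_{t-u}V)$. Proposition~\ref{prop:bochner} therefore gives
\[
\mathcal A(\rho,\vec\Sg_tV)\le e^{-2Kt}\mathcal A(\Sg_t\rho,V).
\]
Approximation by $(\rho\wedge i)+1/j$ extends this to all probability densities $\rho$ with finite mean particle number. For $\psi\in L^1(\C)$, write
\[
\LLL(\rho,\psi):=\LLL_\Lambda(\rho\dR,\psi\C)=\int\frac{\psi^2}{\hat\rho}\,\dd\C=\sup_{V\text{ bounded}}\Big(2\int V\psi\,\dd\C-\mathcal A(\rho,V)\Big).
\]
By the symmetry of $\vec\Sg_t$, we obtain
\begin{equation}\label{eq:action}
\LLL(\Sg_t\rho,\vec\Sg_t\psi)\le e^{-2Kt}\LLL(\rho,\psi).
\end{equation}

Take a solution from $\dP_1$ to $\dP_0$ with action less than $B$. By (L2), it has the form $(\rho_r\dR,\psi_r\C)$. After reparametrizing it proportionally to $\int_0^r(\sqrt\LLL+\eta)$ with a small $\eta>0$, we have $\LLL(\rho_r,\psi_r)\le B$ for a.e.\ $r$. Put
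\[
\sigma_r:=\Sg_{rt}\rho_r,\qquad\varphi_r:=\vec\Sg_{rt}\psi_r,\qquad\tilde\dP_r:=\sigma_r\dR,\qquad\tilde\dV_r:=(\varphi_r-tD\sigma_r)\,\C .
\]
By \eqref{eq:action}, $\int_0^1\LLL(\sigma_r,\varphi_r)\dd r\le c_K(t)B$. The curve $r\mapsto\rho_r$ is continuous in $L^1((1+|\xi|)\dR)$, by \eqref{eq:ce} and Scheff\'e's lemma. So for bounded $F$ and a.e.\ $r$,
\[
\frac{\dd}{\dd r}\int\Sg_{rt}F\,\rho_r\,\dd\dR=\int\vec\Sg_{rt}DF\,\psi_r\,\dd\C+t\int\fL F\,\sigma_r\,\dd\dR=\int DF\,\dd\tilde\dV_r .
\]
Hence $(\tilde\dP,\tilde\dV)$ is a solution from $\dP_1$ to $\Sg_t^*\dP_0$. In particular, $r\mapsto\sigma_r$ is the integral of an $L^1(\dR)$-valued function.

To follow the entropy along this curve, let $\Phi_j(u)=\int_1^u((\log v\wedge j)\vee(-j))\,\dd v$, $H_j(\rho)=\int\Phi_j(\rho)\,\dd\dR$, and $g_j=D\Phi_j'(\sigma)$. Then $\hat\sigma g_j^2\le g_jD\sigma$, and $g_jD\sigma$ increases to $(D\sigma)^2/\hat\sigma$. Let $I_j=\int_0^r\!\int g_jD\sigma\,\dd\C\,\dd u$. The chain rule and the Cauchy--Schwarz inequality give
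\[
H_j(\sigma_r)-H_j(\sigma_0)+tI_j=\int_0^r\!\!\int g_j\varphi\,\dd\C\,\dd u\le\big(I_j\,c_K(t)B\big)^{1/2}.
\]
Thus $I:=\lim_jI_j=\int_0^r\LLL(\sigma_u,D\sigma_u)\,\dd u$ is finite. By monotone and dominated convergence,
\[
H(\tilde\dP_r)-H(\dP_1)+tI=\int_0^r\!\!\int\frac{\varphi\,D\sigma}{\hat\sigma}\,\dd\C\,\dd u .
\]
Expanding the square, we conclude that
\[
\int_0^r\LLL(\sigma_u,\varphi_u-tD\sigma_u)\,\dd u=\int_0^r\LLL(\sigma_u,\varphi_u)\,\dd u-2t\big(H(\tilde\dP_r)-H(\dP_1)\big)-t^2I .
\]
This proves \eqref{eq:finite}. If $\dP_0=\dP_1$, we start from the constant curve. Then $\varphi=0$, and \eqref{eq:action} is not needed.\qed

\section{Transport Geometry for Stationary Measures}
\subsection{Gradient Flows}
The stationary counterpart of Theorem~\ref{thm:finite} is the following.

\begin{satz}\label{thm:stat}
Let $\kappa$ and $K$ be as in Theorem~\ref{thm:evi}. If $\EEE(\dP_1)<\infty$ and $\W(\dP_0,\dP_1)<\infty$, then
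\begin{equation}\label{eq:key}
\W^2(\Sg_t^*\dP_0,\dP_1)+2t\,\EEE(\Sg_t^*\dP_0)\le c_K(t)\W^2(\dP_0,\dP_1)+2t\,\EEE(\dP_1),\qquad t>0 .
\end{equation}
If $\dP_0=\dP_1$, this holds for every $\kappa$.
\end{satz}
\begin{proof}
Apply Theorem~\ref{thm:finite} to the restrictions to $\Lambda_n$, with $B=|\Lambda_n|\W^2(\dP_0,\dP_1)+1$. We obtain solutions $(\tilde\dP^n,\tilde\dV^n)$ whose action and entropy are $O(|\Lambda_n|)$, uniformly in time. By the entropy inequality and (L3), the mean particle number and the time-integrated total variation of $\tilde\dV^n$ are $O(|\Lambda_n|)$ as well.

We view measures on $\Lambda_n$ as measures on $\R^d$ with no particles outside $\Lambda_n$. Let $n'=n+2\sqrt n$, and let $\langle\cdot\rangle$ be the average over the shifts by $u\in\Lambda_{n'}$. Fix $m$. When $u$ runs through a coset of $m\Z^d$ in $\Lambda_{n'}$, the boxes $\Lambda_m+u$ are disjoint and contained in $\Lambda_{n'+m}$. Convexity and superadditivity therefore give
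\begin{equation}\label{eq:average}
\frac{\LLL_{\Lambda_m}(\langle\dQ\rangle,\langle\dV\rangle)}{|\Lambda_m|}\le\frac{\LLL_{\Lambda_n}(\dQ,\dV)}{|\Lambda_n|},\qquad
\frac{\mathcal F_{\Lambda_m}(\langle\dQ\rangle)}{|\Lambda_m|}\le\frac{\mathcal F_{\Lambda_n}(\dQ)+z|\Lambda_{n'+m}\setminus\Lambda_n|}{|\Lambda_n|}
\end{equation}
for all $\dQ,\dV$ on $\Lambda_n$. By Lemma~\ref{lem:dynamics}, the endpoints of $\langle\tilde\dP^n\rangle$ converge locally in total variation to $\dP_1$ and $\Sg_t^*\dP_0$.

By \eqref{eq:average}, the restrictions of $\langle\tilde\dP^n_r\rangle$ to $\Lambda_m$ have uniformly bounded entropy. Since $|\xi|$ has all exponential moments under $\dR_{\Lambda_m}$, their densities form a relatively weakly compact subset of $L^1((1+|\xi|)\dR_{\Lambda_m})$. By (L2) and (L3), the densities of the restrictions of $\langle\tilde\dV^n\rangle$ are then uniformly integrable with respect to $\dd r\otimes C_{\dR_{\Lambda_m}}$. Along a diagonal subsequence, they converge weakly in $L^1$ for every $m$. By \eqref{eq:ce}, the densities of the laws converge weakly for every $r$, and the limits are solutions.

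The limits are consistent in $m$. The total variation of $\langle\tilde\dV^n\rangle$ on $[0,1]\times\Gamma\times\Lambda$ is at most a constant times $|\Lambda|$. Hence Kolmogorov's extension theorem yields a pair $(\bar\dP_r,\bar\dV_r)$ on $\R^d$ that joins $\dP_1$ to $\Sg_t^*\dP_0$. For fixed $m$ and $v$ and large $n$, every $u$ for which $\Lambda_m+v+u$ meets $\Lambda_n$ belongs to $\Lambda_{n'}$. So the restrictions of the averages to $\Lambda_m$ and to $\Lambda_m+v$ are translates of each other, and the limit is stationary.

The action on $\Lambda_m$ is convex and, by Fatou's lemma, lower semicontinuous in these $L^1$ spaces. It is therefore weakly lower semicontinuous, and so is $\mathcal F_{\Lambda_m}$. From \eqref{eq:finite} and \eqref{eq:average} we obtain, for all $m$ and $m'$,
\[
\frac1{|\Lambda_m|}\int_0^1\LLL_{\Lambda_m}(\bar\dP_r,\bar\dV_r)\,\dd r+2t\Big(\frac{\mathcal F_{\Lambda_{m'}}(\Sg_t^*\dP_0)}{|\Lambda_{m'}|}+\mathsf p\Big)\le c_K(t)\W^2(\dP_0,\dP_1)+2t\,\EEE(\dP_1).
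\]
Taking the supremum over $m$ and $m'$ and using \eqref{eq:sup} proves \eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:evi} and Corollary~\ref{kor:cons}}
We begin with an observation that is valid for every $\kappa$. By Theorem~\ref{thm:stat},
\[
\W^2(\Sg_t^*\dP,\dP)\le2t\big(\EEE(\dP)-\EEE(\Sg_t^*\dP)\big).
\]
So on $\{\EEE<\infty\}$ the semigroup is $\W$-continuous and does not increase the entropy. For such a semigroup, EVI$(K)$ implies the contraction estimate
\begin{equation}\label{eq:contraction}
\W(\Sg_t^*\dP_0,\Sg_t^*\dP_1)\le e^{-Kt}\W(\dP_0,\dP_1)\qquad\text{if }\EEE(\dP_0),\EEE(\dP_1)<\infty,
\end{equation}
see \cite[Proposition 3.1]{DS}.

\begin{proof}[Proof of Theorem~\ref{thm:evi}]
Apply \eqref{eq:key} to $\Sg_t^*\dP_0$ and $\dP_1$ with a time step $u$, divide by $2u$, and let $u\downarrow0$. We have $c_K(u)=1-Ku+O(u^2)$, and $\Sg^*_{t+u}\dP_0\to\Sg_t^*\dP_0$ locally in total variation. Lower semicontinuity of $\EEE$ then gives \eqref{eq:evi}.
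\end{proof}

\begin{proof}[Proof of Corollary~\ref{kor:cons}]
Contractivity is \eqref{eq:contraction}. Let $(\dP_r)$ be a geodesic whose endpoints have finite entropy. Apply \eqref{eq:key} to $(\dP_r,\dP_0)$ and $(\dP_r,\dP_1)$, and add the results with weights $1-r$ and $r$. The triangle inequality gives
\[
2t\big(\EEE(\Sg_t^*\dP_r)-(1-r)\EEE(\dP_0)-r\EEE(\dP_1)\big)\le(c_K(t)-1)\,r(1-r)\W^2(\dP_0,\dP_1).
\]
Dividing by $2t$ and letting $t\downarrow0$ proves $K$-convexity.

Now let $K>0$, and let $\rho$ be a density in a box with $\log\rho$ bounded. The entropy dissipation $\LLL(\Sg_t\rho,D\Sg_t\rho)$ decays at rate $2K$ by \eqref{eq:action}, and $\Sg_t\rho\to1$ by \cite[Corollary 5.5]{EHS}. Integration gives $2KH(\rho\dR)\le\LLL(\rho,D\rho)$, so $H$ decays at rate $2K$. By truncation and lower semicontinuity, this extends to all densities. We pass to infinite volume with Lemma~\ref{lem:dynamics}, \eqref{eq:average}, and \eqref{eq:sup}.
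\end{proof}

\section{Optimality of the Curvature Constant}
In this section we prove Theorem~\ref{thm:upper}. Let $\kappa$ come from a pair potential, and assume EVI$(K)$, so that \eqref{eq:contraction} holds. Fix $t>0$ and $0<s_0<s_1$. Let $N$ be a large integer and $\alpha=1/N$. The constants in $O(\cdot)$ do not depend on $N$ or $n$.

\subsection{Striped Measures}
Choose $p>0$ such that $1/p$ is an integer and $\|f(\cdot+ve_1)-f\|_{L^1}\le\alpha^2$ for $|v|\le p$. Consider the stripes
\[
B_v:=\{x\in\R^d:\ x_1-v\in[0,\alpha p)+p\Z\}.
\]
The sets $B_{v+j\alpha p}$, $0\le j<N$, partition $\R^d$. Comparing integrals over these sets, we obtain $f*\ind_{B_v}=O(\alpha)$ and
\begin{equation}\label{eq:stripes}
\int_{B_v\cap\Lambda_n}\kappa(\xi,x)\,\dd x\le\alpha\int_{\Lambda_n}\kappa(\xi,x)\,\dd x+z\alpha^2|\xi|+O(n^{d-1}),\qquad\xi\in\Gamma_{\Lambda_n}.
\end{equation}

Take a Poisson process $\Pi$ with intensity $zs_1\ind_{B_0}$, and connect each pair $x,y\in\Pi$ independently with probability $f(x-y)$. For $s\le s_1$, retain each isolated point independently with probability $s/s_1$. Let $\dQ^s$ be the law of the resulting configuration $\xi\le\Pi$. The Mecke equation gives
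\[
\int F\,\dd C_{\dQ^s}=s\int_{B_0}\E\big[F(\xi,x)\kappa(\Pi,x)\big]\,\dd x .
\]
Thus $\dQ^s$ has intensity $zs(1+O(\alpha))\ind_{B_0}$. By $(\mathbf{RP})$, its restriction to any box satisfies
\begin{equation}\label{eq:campbell}
C_{\dQ^s}\le s\ind_{B_0}\,\kappa\,\dQ^s\otimes\dd x .
\end{equation}

Let $\dP^s\in\PPP_s$ be the average of $\dQ^s$ over the shifts by $ve_1$, $v\in[0,p)$. Iterating \eqref{eq:campbell} gives $\dP^s_{|\Lambda}\le s^{|\xi|}e^{z|\Lambda|}\dR_\Lambda$, so $\EEE(\dP^s)<\infty$. Being a thinning, the curve $s\mapsto\dQ^s$ solves the continuity equation with $\dV=C_{\dQ^s}/s$. Since $u^2/\theta(1,u)$ increases in $u$, \eqref{eq:campbell} bounds its Lagrange functional on $\Lambda_n$ by $\alpha z|\Lambda_n|/\theta(1,s)$. By convexity,
\begin{equation}\label{eq:initial}
\W^2(\dP^{s_0},\dP^{s_1})\le\alpha z\,\frac{(s_1-s_0)^2}{\theta(1,s_0)} .
\end{equation}

\subsection{Dual Semigroup}
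Let $\eta_r$ be the process started from the empty configuration, and put $k(r)=\E\kappa(\eta_r,0)$. Accepting all proposals produces a Poisson process $\Pi_r\ge\eta_r$ with intensity $z(1-e^{-r})$, and
\[
\E\kappa(\Pi_r,0)=ze^{-\eps(1-e^{-r})}\le k(r).
\]
The intensity of $\Pi_r-\eta_r$ is at most $\int_0^r(z-k(u))\,\dd u=O(r^2)$. Therefore
\begin{equation}\label{eq:k}
k(r)=z(1-\eps r)+O(r^2).
\end{equation}

Let $\xi_r$ start from $\dQ^s$ and use the same proposals. The intensity $\Delta_r$ of $|\xi_r-\eta_r|$ satisfies $\Delta_r\le zs\ind_{B_0}+z\int_0^rf*\Delta_u\,\dd u$. Convolving with $f$ and applying Gr\"onwall's lemma gives $\|f*\Delta_r\|_\infty=O(\alpha)$ for $r\le t$. Hence $\E\kappa(\xi_r,x)=k(r)+O(\alpha)$ uniformly in $x$, and $\xi_t$ has intensity
\begin{equation}\label{eq:intensity}
zse^{-t}\ind_{B_0}+m+O(\alpha),\qquad m:=\int_0^te^{r-t}k(r)\,\dd r\le z(1-e^{-t}).
\end{equation}

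\subsection{Transport Distance}
To bound the distance at time $t$ from below, we need an observable that detects the stripes without knowing their position. Write $B^j=B_{j\alpha^2p}$ for $1\le j\le N^2$. For $\xi\in\Gamma_{\Lambda_n}$, put
\[
\Psi(\xi):=\frac1\alpha\log\sum_je^{\alpha\xi(B^j)},\qquad g(\xi,x):=\frac{\sum_je^{\alpha\xi(B^j)}\ind_{B^j}(x)}{\sum_je^{\alpha\xi(B^j)}} .
\]
Then $0\le\Psi-\max_j\xi(B^j)\le2N\log N$ and $0\le D\Psi\le\min(1,e^\alpha g)$. By convexity of $\Psi$, we also have $\Psi(\xi)-\Psi(\xi-\delta_x)\le g(\xi,x)$. Consequently,
\begin{equation}\label{eq:psi}
\int_{\Lambda_n}(D_x\Psi)^2\kappa\,\dd x\le e^\alpha\max_j\int_{B^j\cap\Lambda_n}\kappa\,\dd x,\qquad\sum_{x\in\xi}\big(\Psi(\xi)-\Psi(\xi-\delta_x)\big)^2\le\Psi(\xi).
\end{equation}

The random connection model, the marks, and the proposals are jointly ergodic under $p\Z\times\R^{d-1}$, and $\xi_t$ is an equivariant function of them. So $\xi_t(B_v\cap\Lambda_n)/|\Lambda_n|$ converges in $L^1$ to its mean for every $v$. Each translate of $B_0$ shares a set of density at least $\alpha-\alpha^2$ with some $B^j$. By \eqref{eq:intensity}, it follows that
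\begin{equation}\label{eq:ends}
\lim_{n\to\infty}\frac1{\alpha|\Lambda_n|}\int\Psi\,\dd(\Sg_t^*\dP^s)_{|\Lambda_n}=zse^{-t}+m+O(\alpha).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:contraction} and \eqref{eq:initial}, the restrictions of $\Sg_t^*\dP^{s_0}$ and $\Sg_t^*\dP^{s_1}$ to $\Lambda_n$ are joined by a solution $(\dP_r,\dV_r)$ with action at most $\alpha\omega|\Lambda_n|$, where
\[
\omega:=e^{-2Kt}z\,\frac{(s_1-s_0)^2}{\theta(1,s_0)}+\alpha .
\]
Let $\nu|\Lambda_n|$ be the time-integrated total variation of $\dV$. By \eqref{eq:ce}, the mean particle number under $\dP_r$ is at most $(O(1)+\nu)|\Lambda_n|$. Then (L3) gives $\nu^2\le\alpha\omega(O(1)+\nu)$, so $\nu=O(\sqrt\alpha)$.

The function $\xi\mapsto\int_{\Lambda_n}\kappa(\xi,x)\,\dd x$ has increments bounded by $\eps$. Together with \eqref{eq:ql}, this shows that for large $n$ its mean under every $\dP_r$ is at most $(k(t)+O(\sqrt\alpha))|\Lambda_n|$. Put $y(r)=(\alpha|\Lambda_n|)^{-1}\int\Psi\,\dd\dP_r$. From (L3), \eqref{eq:psi}, and \eqref{eq:stripes} we obtain, for large $n$,
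\[
\Big|\frac{\dd y}{\dd r}\Big|^2\le\frac{\LLL_{\Lambda_n}(\dP_r,\dV_r)}{\alpha|\Lambda_n|}\ \theta\big(k(t)+O(\sqrt\alpha),\,y(r)\big).
\]
For small $\alpha$ and large $n$, \eqref{eq:ends} gives $y(1)>y(0)$. We integrate up to the first time at which $y$ reaches $y(1)$ and find
\[
(y(1)-y(0))^2\le\omega\,\theta\big(k(t)+O(\sqrt\alpha),\,y(1)\big).
\]
Let $n\to\infty$ and then $\alpha\to0$, using \eqref{eq:ends}. Divide by $(s_1-s_0)^2$ and let $s_1\downarrow s_0=:s$. The result is
\[
e^{2(K-1)t}\,\theta(1,s)\le\theta\big(k(t)/z,\ se^{-t}+1-e^{-t}\big)\qquad\text{for all }s,t>0 .
\]
The two sides agree at $t=0$. Comparing their derivatives there, with \eqref{eq:k} and \eqref{eq:ids}, gives
\[
2(K-1)\theta\le-\eps a+(1-s)b=a+b-\theta-\eps a .
\]
This says that $w_K\ge0$ for every $s$, that is, $K\le\K(\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{kor:exact}]
Parts $(i)$ and $(ii)$ follow from Theorems~\ref{thm:evi} and~\ref{thm:upper} and the properties of $\K$ in Section~\ref{sec:logmean}. For hard spheres, $\beta=\eps(2/e+o(1))^{d/2}$ by \cite[Proposition 1.2]{GJM}. A radially non-increasing $f$ is a mixture of indicators of balls, so the same expression bounds its $\beta$ from above. Part $(iii)$ now follows from Theorem~\ref{thm:evi}~$(i)$, $(iii)$ and Theorem~\ref{thm:upper}.
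\end{proof}

\end{document}
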